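\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Alexandrov--Fenchel inequality for non-convex domains}
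\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Alexandrov--Fenchel inequality for general mixed volumes to smooth domains which, instead of being convex, have positive mixed curvature. The result holds in every dimension and for every topology, without starshapedness. It contains a correction term that depends on the first Betti number and vanishes for topological balls and solid tori. The proof rests on a subharmonicity property of the heights at which cycles appear when the domain is swept by hyperplanes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{The main results}
Let $n\geq2$ and fix a tuple $\cC=(C_1,\dots,C_{n-1})$ of smooth convex bodies in $\bbR^{n+1}$ with positively curved boundaries. Write $V(K,L)$ for the mixed volume $V(K,L,C_1,\dots,C_{n-1})$. The Alexandrov--Fenchel inequality says that
\begin{equation}\label{AF}
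V(K,L)^2\geq V(K,K)\,V(L,L)
\end{equation}
for all convex bodies $K$ and $L$. Our aim is to remove the convexity of $K$.

A \emph{domain} is a bounded open set $\Om\subset\bbR^{n+1}$ with smooth connected boundary $\Si$. We denote by $\nu$ its outer normal, by $A=d\nu$ the shape operator and by $H_k$ the normalized $k$-th mean curvature. The \emph{mixed curvature} of $\Si$ is
\[
H_\cC=\tr\big(B(\nu)\cof A\big).
\]
Here $\cof A$ is the cofactor operator, and $B$ is the positive definite tensor on $\bbS^n$ which $\cC$ defines through the mixed discriminant, see \eqref{B}. For a convex body $L$ with support function $h_L$ we put
\begin{equation}\label{V}
V(\Om,L)=\frac1{n+1}\int_\Si h_L(\nu)H_\cC,\qquad V(\Om,\Om)=\frac1{n+1}\int_\Si\ip x\nu H_\cC.
\end{equation}
For convex $\Om$ these are the usual mixed volumes. We call $\Om$ \emph{admissible} if $H_\cC>0$. If every $C_i$ is the unit ball, then $H_\cC=H_{n-1}$ and admissible means $(n-1)$-convex, which for $n=2$ is mean-convex. Admissible domains need not be starshaped, and every value of the first Betti number $b_1(\Om)$ occurs, see Remark~\ref{examples}.

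\begin{thm}\label{main}
Let $\Om$ be admissible, let $K$ be its closed convex hull and put $g=\max\{1,b_1(\Om)\}$. Then every convex body $L$ with interior points satisfies
\begin{equation}\label{main-1}
\big(V(\Om,L)+(g-1)V(K,L)\big)^2\geq g\,\big(V(\Om,\Om)+(g-1)V(K,K)\big)\,V(L,L),
\end{equation}
with equality precisely if $\bar\Om$ is homothetic to $L$. In particular, if $b_1(\Om)\leq1$, then
\[
V(\Om,L)^2\geq V(\Om,\Om)\,V(L,L).
\]
\end{thm}

In terms of the deficit $\cD(\Om)=V(\Om,L)^2-V(\Om,\Om)V(L,L)$, inequality \eqref{main-1} reads
\[
\cD(\Om)+(g-1)\cD(K)\geq\frac{g-1}{g}\big(V(\Om,L)-V(K,L)\big)^2.
\]
Thus, whatever the topology, a failure of \eqref{AF} is controlled by the deficit of the convex hull. There is also a version which does not involve $K$.

\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{main},
\[
g\,V(\Om,L)^2\geq V(\Om,\Om)\,V(L,L).
\]
In particular every $(n-1)$-convex domain satisfies
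\begin{equation}\label{top-g}
\max\{1,b_1(\Om)\}\Big(\int_\Si H_{n-1}\Big)^2\geq|\bbS^n|\int_\Si H_{n-2}.
\end{equation}
\end{cor}

The factor in \eqref{top-g} does not depend on the dimension. Our second theorem removes it, for any Betti number, provided the handles of $\Om$ are not too thick. Homology groups $\sH_q$ have coefficients in $\bbZ_2$. The total thickness of the handles is
\[
\tau(\Om)=\sup_{\theta\in\bbS^n}\int_\bbR\operatorname{rank}\Big(\sH_1\big(\bar\Om\cap\{\ip x\theta=t\}\big)\to\sH_1(\bar\Om)\Big)\,dt.
\]

\begin{thm}\label{thin}
Let $\Om$ be $(n-1)$-convex and suppose that
\begin{equation}\label{thin-0}
\tau(\Om)\leq\frac1{2|\bbS^n|}\int_\Si H_{n-1}.
\end{equation}
This is the case if $\tau(\Om)$ is at most a quarter of the mean width of $\Om$. Then
\begin{equation}\label{top}
\Big(\int_\Si H_{n-1}\Big)^2\geq|\bbS^n|\int_\Si H_{n-2},
\end{equation}
with equality precisely if $\Om$ is a ball.
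\end{thm}

These results fall short of the full conjecture for $k$-convex domains recalled below. We do not know whether the topological correction in Theorem~\ref{main} is necessary, and for $n\geq3$ we do not prove \eqref{top} for all $(n-1)$-convex domains. Nor do we settle the Minkowski inequality between area and total mean curvature for mean-convex hypersurfaces of dimension $n\geq3$.

\subsection*{Background}

\subsubsection*{Minkowski and Alexandrov--Fenchel inequalities}
For the convex theory we refer to \cite{Schneider}. It is conjectured that the sharp inequality between $\int_\Si H_k$ and $\int_\Si H_{k-1}$ persists for all $k$-convex domains, and \eqref{top} is the case $k=n-1$. Trudinger \cite{Trudinger} proposed an elliptic proof, which is incomplete, see \cite{GuanLi}. Guan and Li \cite{GuanLi} used an inverse curvature flow to treat starshaped domains. Further classes are covered in \cite{AFM,Li,ShengWang}, and non-sharp inequalities in \cite{ChangWang}. An anisotropic Minkowski inequality for starshaped hypersurfaces is due to Xia \cite{Xia}. In de Sitter space, where compact spacelike hypersurfaces are automatically graphs, Scheuer \cite{Scheuer} obtained the Minkowski inequality from mean convexity alone by means of a locally constrained flow. He also recalled that the Euclidean counterpart was open. For the recent solution of the convex problem in the sphere and in hyperbolic space see \cite{LWZ,WeiZhang}.

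For surfaces in $\bbR^3$, with balls as reference bodies, the Euclidean problem has just been solved for every genus by Li and Li \cite{LiLi2}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LuoWei}. The latter two papers build on Topping's work \cite{Topping}. In that special case their theorem is stronger than \eqref{top-g}. The closest result in higher dimensions is that of Li and Li \cite{LiLi}, who proved \eqref{top} when $\Si$ is diffeomorphic to $\bbS^n$. Theorem~\ref{main} contains it, and allows arbitrary $L$, arbitrary $\cC$ and arbitrary topology. Extensions of \eqref{AF} to more general functions on the sphere, rather than to domains, can be found in \cite{GMTZ,BO}.

\subsubsection*{Support functions and Morse theory}
We start from the method of \cite{LiLi}. Summing $\ip x\nu$ with signs over the fibres of the Gauss map gives a function $s$ on $\bbS^n$ which solves a linear elliptic equation. For spheres, Li and Li count the components of $\Om$ above a hyperplane to show that $s$ lies above the support function $h$ of the convex hull. Hilbert's spectral inequality then finishes the proof. Lemmas~\ref{equation} and~\ref{domination} adapt these steps to our setting, and counting components is also the basis of \cite{LiLi2}. The function $s$ is an Euler integral in the sense of \cite{BG}; for the relation of such integrals to persistent homology see \cite{BB}.

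As observed in \cite{LiLi}, the comparison $s\geq h$ already fails for tori of revolution. In general one only has $s\geq h+c$, where $-c(\theta)$ is the sum of the heights at which cycles are created in direction $\theta$. Our main observation is that $c$ is a \emph{subsolution} of the same linear equation. This allows us to apply the spectral inequality to $s+(g-1)h$.

\subsection*{Outline}
Section~\ref{Mixed} collects the linear theory on the sphere. In Section~\ref{Morse} we describe the height functions of an admissible domain, and in Section~\ref{Cycle} we prove the subsolution property. The theorems are deduced in Section~\ref{Proof}.

\section{Mixed volumes and the signed support function}\label{Mixed}

Let $\sigma$ be the round metric on $\bbS^n$ and write $R_\p=\n^2\p+\p\sigma$. With the mixed discriminant $D$, normalized by $D(R,\dots,R)=\det R$, define the symmetric tensor $B$ and the operator $\cL$ by
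\begin{equation}\label{B}
\tr(BR)=D(R,R_{h_{C_1}},\dots,R_{h_{C_{n-1}}}),\qquad\cL\p=\tr(BR_\p).
\end{equation}
We use the following classical facts, see \cite[Ch.~2, 5, 7]{Schneider} and \cite{SvH}. The tensor $B$ is positive definite and divergence free. Hence
\[
\cL\p=\dive(B\n\p)+(\tr B)\p,
\]
and the form
\[
[\p,\psi]=\int_{\bbS^n}\p\,\cL\psi
\]
is symmetric. For a convex body $K$, the distribution $\cL h_K$ is the mixed area measure $S(K,\cC,\cdot)\geq0$, and $\int h_L\,d(\cL h_K)=(n+1)V(K,L)$. If every $C_i$ is the unit ball, then $\cL=\frac1n\Delta+1$.

If $L$ is smooth and positively curved, then
\begin{equation}\label{Hilbert}
[\p,h_L]^2\geq[\p,\p]\,[h_L,h_L]\qquad\text{for all }\p\in C^\infty(\bbS^n).
\end{equation}
Indeed, the difference of the two sides does not change when a multiple of $h_L$ is added to $\p$. For a large multiple the sum is a support function, and \eqref{AF} applies.

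\begin{lemma}\label{index}
At each point of the boundary of an admissible domain, at least $n-1$ principal curvatures are positive.
\end{lemma}

\begin{proof}
Order the curvatures as $\ka_1\leq\dots\leq\ka_n$. In a principal frame, $H_\cC=\sum_iB_{ii}\prod_{j\neq i}\ka_j$. At a point with $\ka_2=0$ we would get $H_\cC=B_{22}\ka_1\ka_3\cdots\ka_n\leq0$. So $\ka_2$ has no zero on the connected manifold $\Si$. It is positive at a point farthest from the origin, hence everywhere.
\end{proof}

For a regular value $\theta$ of the Gauss map, the \emph{signed support function} is
\[
s(\theta)=\sum_{\nu(x)=\theta}\sgn H_n(x)\,\ip x\theta.
\]
Since $H_n$ is the Jacobian of $\nu$, Sard's theorem and the area formula show that $s\in L^1(\bbS^n)$.

\begin{lemma}\label{equation}
For all $\p\in C^\infty(\bbS^n)$,
\[
\int_{\bbS^n}s\,\cL\p=\int_\Si\p(\nu)H_\cC.
\]
In particular, for admissible $\Om$ the distribution $\cL s$ is a non-negative measure, and $\int h_L\,d(\cL s)=(n+1)V(\Om,L)$.
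\end{lemma}

\begin{proof}
Put $u=\ip x\nu$ and identify $T_x\Si$ with $T_{\nu(x)}\bbS^n$. Consider the vector field
\[
Y=B\big(\p\,x^\top-u\,\n\p\big)
\]
on $\Si$, where $B$, $\p$ and $\n\p$ are evaluated at $\nu$. For a tangent vector $X$ we have $\n_Xx^\top=X-uAX$ and $Xu=\ip{x^\top}{AX}$, and differentiating any function of $\nu$ produces the factor $AX$. The tensor $\cof A$ is divergence free by the Codazzi equation, and $A\cof A=H_n\operatorname{id}$. Together with $\dive B=0$ this gives
\begin{align*}
\dive_\Si\big((\cof A)Y\big)&=\p H_\cC+H_n\big(\ip{Bx^\top}{\n\p}-u\p\tr B-\ip{x^\top}{B\n\p}-u\tr(B\n^2\p)\big)\\
&=\p H_\cC-uH_n\,\cL\p.
\end{align*}
Integrate and apply the area formula.
\end{proof}

To avoid regularity questions we smooth in a way that is compatible with $\cL$. Let $w=\tr B>0$. The operator $\mathcal A=w^{-1}\dive(B\n\,\cdot\,)$ is self-adjoint in $L^2(w\,d\theta)$, and $\cL=w(\mathcal A+1)$. For $\p\in L^1$ and $\e>0$ put $\p_\e=e^{\e\mathcal A}\p$. These functions are smooth, the map $\p\mapsto\p_\e$ preserves order, and $\p_\e\to\p$ uniformly if $\p$ is continuous. If $\cL\p=\lambda$ is a non-negative measure, self-adjointness gives $[\psi,\p_\e]=\int\psi_\e\,d\lambda$ for smooth $\psi$. Therefore
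\begin{equation}\label{smooth}
\cL\p_\e\geq0,\qquad\lim_{\e\to0}[\psi_\e,\p_\e]=\int\psi\,d\lambda\quad\text{for all }\psi\in C^0(\bbS^n).
\end{equation}

\begin{rem}\label{examples}
There are mean-convex handlebodies $G\subset\bbR^3$ of every genus \cite{LM}. By \cite{CNS}, the problem $\sigma_2(D^2v)=1$ in $G$, $v=0$ on $\partial G$, has a smooth $2$-convex solution. For small $\e$, the function $v(x)+|\xi|^2/\e$ is $n$-convex on $\bar G\times\bbR^{n-2}$. The set where it is negative is then an $(n-1)$-convex domain in $\bbR^{n+1}$, and it is homotopy equivalent to $G$.
\end{rem}

\section{Height functions}\label{Morse}

Let $\Om$ be admissible and $M=\bar\Om$, and choose $R$ such that $|x|<R$ on $M$. We set
\[
f_\theta(x)=\ip x\theta,\qquad M^t_\theta=M\cap\{f_\theta\geq t\},\qquad h(\theta)=\max_Mf_\theta.
\]
A point $x\in\Si$ with $\nu(x)=\theta$ is called a \emph{$\theta$-point}, and $f_\theta(x)$ is then called a \emph{$\theta$-level}. At a $\theta$-point the Hessian of $f_\theta|_\Si$ is $-A$. By Lemma~\ref{index} there are three possibilities:
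\begin{itemize}
\item $H_n>0$ and $x$ is a non-degenerate local maximum, which we call a \emph{peak};
\item $H_n<0$ and $x$ is a non-degenerate \emph{saddle} with exactly one ascending direction;
\item $H_n=0$ and the Hessian has a one-dimensional kernel.
\end{itemize}
In the last case we call $x$ \emph{cubic} if the third derivative of $f_\theta|_\Si$ along the kernel is non-zero. In suitable coordinates we then have $f_\theta|_\Si=\mathrm{const}+y_1^3-y_2^2-\dots-y_n^2$.

A direction $\theta$ is \emph{tame} if all degenerate $\theta$-points are cubic. There are then only finitely many $\theta$-points. The directions which are not tame form a compact set $Z$. We call $\Om$ \emph{generic} if $Z$ has vanishing $(n-1)$-dimensional Hausdorff measure.

\begin{lemma}\label{generic}
There are arbitrarily small polynomial maps $p\colon\bbR^{n+1}\to\bbR^{n+1}$ of degree at most three such that $(\operatorname{id}+p)(\Om)$ is admissible and generic.
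\end{lemma}

\begin{proof}
For small $p$, the map $\operatorname{id}+p$ embeds $M$ and the image is admissible. Assign to $(x,\theta,p)$ the $3$-jet at $x\in\Si$ of the function $\ip{\operatorname{id}+p}\theta|_\Si$. This is a submersion onto the jet bundle $J^3(\Si,\bbR)$, because $\ip p\theta$ runs through all polynomials of degree at most three.

Consider the jets whose differential vanishes, whose Hessian has corank one, and whose third derivative vanishes on the kernel. They form a submanifold of codimension $n+2$. By parametric transversality, for almost every $p$ the corresponding pairs $(x,\theta)$ form a submanifold of $\Si\times\bbS^n$ of dimension $n-2$. Its projection to $\bbS^n$ contains the set $Z$ of the perturbed domain.
\end{proof}

\begin{lemma}\label{cells}
Let $\theta$ be tame and suppose that $a<b$ are not $\theta$-levels. Up to homotopy, $M^a_\theta$ arises from $M^b_\theta$ by attaching a $0$-cell for each peak and a $1$-cell for each saddle whose level lies in $(a,b)$. In particular $M$ is homotopy equivalent to a finite graph, and $\sH_1(M^b_\theta)\to\sH_1(M)$ is injective.
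\end{lemma}

\begin{proof}
This is Morse theory on a manifold with boundary, see \cite{GM,Laudenbach}. Away from the $\theta$-points there is a vector field which increases $f_\theta$ and points into $M$ along $\Si$. Hence only $\theta$-points affect the homotopy type. A non-degenerate $\theta$-point contributes one cell, whose dimension is the number of ascending directions.

A cubic point is removed by replacing $y_1^3$ with $y_1^3+\delta y_1$ near it, where $\delta>0$ is small, and cutting off. This changes neither $M_\theta^a$ nor $M_\theta^b$, so cubic points contribute nothing. Taking $a=-R$ gives $\sH_2(M,M^b_\theta)=0$, and injectivity follows. Taking also $b=R$ shows that $M$ has the homotopy type of a graph.
\end{proof}

From now on $N=b_1(\Om)=\dim\sH_1(M)$. For every $\theta\in\bbS^n$ define
\[
r_\theta(t)=\operatorname{rank}\big(\sH_1(M^t_\theta)\to\sH_1(M)\big),\qquad t_j(\theta)=\sup\{t\colon r_\theta(t)\geq j\},\quad1\leq j\leq N.
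\]
Thus $t_1\geq\dots\geq t_N$ are the heights at which independent cycles appear as $t$ decreases. The \emph{cycle function} of $\Om$ is
\[
c=-\sum_{j=1}^Nt_j=NR-\int_{-R}^Rr_{(\cdot)}(t)\,dt.
\]
The inclusion $M^t_\theta\subset M^{t-R|\theta-\theta'|}_{\theta'}$ shows that $c$ is Lipschitz. For the same reason, each $t_j$ changes by at most $\max_M|p|$ under the perturbation of Lemma~\ref{generic}. Since $M^t_\theta$ is empty for $t>h(\theta)$, we have
\begin{equation}\label{lower}
c\geq-Nh.
\end{equation}

\begin{lemma}\label{domination}
We have $s\geq h+c$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\theta$ be a regular value of $\nu$, and let $t$ not be a $\theta$-level. By Lemma~\ref{cells}, the Euler characteristic $\chi(M^t_\theta)$ is the number of peaks above $t$ minus the number of saddles above $t$. It also equals $b_0(M^t_\theta)-r_\theta(t)$. Since $\chi(M)=1-N$, integration over $(-R,R)$ gives
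\[
s(\theta)+(1-N)R=\int_{-R}^Rb_0(M^t_\theta)\,dt-NR+c(\theta).
\]
The last integral is at least $h(\theta)+R$, because $M^t_\theta\neq\emptyset$ for $t\leq h(\theta)$.
\end{proof}

\begin{lemma}\label{even}
We have $c(\theta)+c(-\theta)\geq-\tau(\Om)$ for all $\theta$.
\end{lemma}

\begin{proof}
Let $t$ be a regular value of $f_\theta|_\Si$. The sets $M^t_\theta$ and $M^{-t}_{-\theta}$ cover $M$ and meet in the section $M\cap\{f_\theta=t\}$. By the Mayer--Vietoris sequence, a class in $\sH_1(M)$ which comes from both sets also comes from the section. Hence $r_\theta(t)+r_{-\theta}(-t)-N$ is bounded by the rank in the definition of $\tau$. The integral of this quantity over $(-R,R)$ is $-c(\theta)-c(-\theta)$.
\end{proof}

\section{The cycle function is a subsolution}\label{Cycle}

Let $q$ be a saddle for the direction $\theta_0$. The Gauss map has a smooth local inverse $\theta\mapsto q(\theta)$ with $q(\theta_0)=q$. The critical value $s_q(\theta)=\ip{q(\theta)}\theta$ satisfies $R_{s_q}=A^{-1}$, and so
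\begin{equation}\label{saddle}
\cL s_q=\frac{H_\cC}{H_n}<0.
\end{equation}
Near a typical direction, $-c$ is a sum of such functions. The set of saddles which create cycles can jump, however, when two levels cross. The next lemma shows that the resulting kinks have the favourable sign.

\begin{lemma}\label{support}
Let $\theta_0$ be tame. There is a set $I$ of saddles for $\theta_0$ such that
\[
c(\theta)\geq-\sum_{q\in I}s_q(\theta)
\]
for all $\theta$ near $\theta_0$, with equality at $\theta_0$.
\end{lemma}

\begin{proof}
Let $a$ be one of the numbers $t_j(\theta_0)$, and suppose that it is attained exactly for $j_0<j\leq j_0+d$. It suffices to find a set $I_a$ of $d$ saddles at level $a$ such that
\begin{equation}\label{support-1}
\sum_{j=j_0+1}^{j_0+d}t_j(\theta)\leq\sum_{q\in I_a}s_q(\theta)
\end{equation}
near $\theta_0$. Both sides then equal $da$ at $\theta_0$, and we can sum over $a$.

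Choose $\e>0$ so small that $a$ is the only $\theta_0$-level in $[a-\e,a+\e]$, and put
\[
X=M^{a-\e}_{\theta_0},\qquad Y=M^{a+\e}_{\theta_0}.
\]
Let $q_1,\dots,q_k$ be the saddles at level $a$. By Lemma~\ref{cells}, the space $\sH_1(Y)$ is a subspace of $\sH_1(X)$, and
\[
\dim\sH_1(Y)=j_0,\qquad\dim\sH_1(X)=j_0+d,\qquad\dim\sH_1(X,Y)=k.
\]

\emph{Step 1: a disc across each saddle.}
Near $q_i$ take Euclidean coordinates $(y_1,y',z)$ with origin $q_i$ and $z=f_{\theta_0}-a$, in which
\[
M=\{z\leq v(y_1,y')\},\qquad v=\tfrac12\Big(\lambda_1y_1^2-\sum_{l\geq2}\lambda_ly_l^2\Big)+O(|y|^3),\qquad\lambda_l>0.
\]
For $\theta$ near $\theta_0$ let $\eta$ be the $y_1$-coordinate of $q_i(\theta)$, and define
\[
D_i(\theta)=\{y_1=\eta,\ -\e\leq z\leq v(\eta,y')\}.
\]
The function $v(\eta,\cdot)$ is strictly concave. Hence, if $\e$ is small and $\theta$ is close enough to $\theta_0$, the set $D_i(\theta)$ is a compact convex $n$-disc inside the coordinate neighbourhood. It is properly embedded in $X$ and disjoint from $Y$. The hyperplane $\{f_\theta=s_{q_i}(\theta)\}$ is tangent to $\Si$ at $q_i(\theta)$, so concavity also gives
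\begin{equation}\label{support-2}
f_\theta\leq s_{q_i}(\theta)\quad\text{on }D_i(\theta).
\end{equation}

\emph{Step 2: choice of $I_a$.}
The intersection number modulo two with $D_i(\theta)$ is a linear form $\delta_i$ on $\sH_1(X,Y)$, and by composition also on $\sH_1(X)$. It does not depend on $\theta$, since the discs move by an isotopy.

For small $\e$, the arc $\{y'=0,\ z=v(y_1,0)\leq\e\}$ through $q_i$ lies in $X$ and has both ends in $Y$. It crosses $D_i(\theta_0)$ once and misses the other discs. Therefore $\delta_1,\dots,\delta_k$ form a basis of the dual of $\sH_1(X,Y)$. By the exact sequence of the pair, their common kernel in $\sH_1(X)$ is $\sH_1(Y)$, which has codimension $d$. We select $d$ of these forms which are linearly independent on $\sH_1(X)$, and we let $I_a$ be the corresponding set of saddles.

\emph{Step 3: counting cycles.}
Let $\theta$ be so close to $\theta_0$ that $M_\theta^{a-\e/2}\subset X$ and $s_{q_i}(\theta)>a-\e/2$ for all $i$. Let $t\geq a-\e/2$. If $s_{q_i}(\theta)<t$, then $M^t_\theta$ misses $D_i(\theta)$ by \eqref{support-2}. In that case $\delta_i$ vanishes on the image of $\sH_1(M^t_\theta)$ in $\sH_1(X)$. The selected forms are independent and $\dim\sH_1(X)=j_0+d$, so
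\[
r_\theta(t)\leq j_0+\#\{q\in I_a\colon s_q(\theta)\geq t\}.
\]
Consequently $t_{j_0+l}(\theta)$ is at most the $l$-th largest of the numbers $s_q(\theta)$, $q\in I_a$. Summing over $1\leq l\leq d$ proves \eqref{support-1}.
\end{proof}

\begin{prop}\label{sub}
If $\Om$ is admissible and generic, then $\cL c\geq0$ on $\bbS^n$ in the sense of distributions.
\end{prop}

\begin{proof}
Suppose that a smooth function $\p$ touches $c$ from above at a tame direction $\theta_0$. By Lemma~\ref{support} it also touches $-\sum_{q\in I}s_q$ from above, and \eqref{saddle} gives $\cL\p(\theta_0)\geq0$. Thus $c$ is a viscosity subsolution on the open set $\bbS^n\setminus Z$. For linear elliptic operators with smooth coefficients, viscosity subsolutions are distributional subsolutions \cite{Ishii}. Since $c$ is Lipschitz, this means that
\begin{equation}\label{weak}
\int_{\bbS^n}\big(w\,c\,\p-B(\n c,\n\p)\big)\geq0
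\end{equation}
for all smooth $\p\geq0$ which vanish near $Z$.

The compact set $Z$ can be covered by finitely many balls whose radii $\varrho_i$ make $\sum\varrho_i^{n-1}$ arbitrarily small. Hence there are smooth functions $0\leq\eta_l\leq1$ which vanish near $Z$ and satisfy
\[
\int_{\bbS^n}\big(1-\eta_l+|\n\eta_l|\big)\to0.
\]
For an arbitrary smooth $\p\geq0$ we insert $\eta_l\p$ into \eqref{weak}. Since $\n c$ is bounded, we may let $l\to\infty$ and obtain \eqref{weak} for $\p$.
\end{proof}

\section{Completion of the proofs}\label{Proof}

The quantities \eqref{V} are invariant under translations of $\Om$ and of $L$. Indeed, Lemma~\ref{equation} with linear $\p$ gives $\int_\Si\nu H_\cC=0$. We therefore assume that $0\in\Om$ and $0\in L$, so that $h=h_K\geq0$ and $h_L\geq0$.

Since $\ip x\nu\leq h(\nu)$ on $\Si$ and $H_\cC>0$, we have
\begin{equation}\label{hull}
V(\Om,\Om)\leq V(\Om,K).
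\end{equation}
If equality holds here, every tangent hyperplane of $\Si$ supports $K$. Then $\Si=\partial K$, and $\Om$ is convex.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the stronger inequality
\begin{equation}\label{strong}
\big(V(\Om,L)+(g-1)V(K,L)\big)^2\geq g\,\big(V(\Om,K)+(g-1)V(K,K)\big)\,V(L,L).
\end{equation}
All its terms are continuous in $L$ and under the perturbations of Lemma~\ref{generic}. So we may assume that $L$ is smooth and positively curved and that $\Om$ is generic.

Put
\[
\zeta=s+(g-1)h.
\]
Then $\cL\zeta$ is a non-negative measure. By Lemma~\ref{domination} and \eqref{lower},
\[
\zeta\geq gh+c\geq(g-N)h\geq0.
\]
The smoothed functions satisfy the same inequalities. Moreover $\cL\zeta_\e$, $\cL h_\e$ and $\cL c_\e$ are non-negative, by \eqref{smooth} and Proposition~\ref{sub}. Hence
\[
[\zeta_\e,\zeta_\e]\geq g[h_\e,\zeta_\e]+[c_\e,\zeta_\e]\geq g[h_\e,\zeta_\e],
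\]
where the second step uses $[c_\e,\zeta_\e]=\int\zeta_\e\,\cL c_\e\geq0$. Now \eqref{Hilbert} yields
\[
[\zeta_\e,h_L]^2\geq g\,[h_\e,\zeta_\e]\,[h_L,h_L].
\]
As $\e\to0$, we have
\begin{align*}
[\zeta_\e,h_L]&\to\int h_L\,d(\cL\zeta)=(n+1)\big(V(\Om,L)+(g-1)V(K,L)\big),\\
[h_\e,\zeta_\e]&\to\int h\,d(\cL\zeta)=(n+1)\big(V(\Om,K)+(g-1)V(K,K)\big).
\end{align*}
This proves \eqref{strong}, and \eqref{main-1} follows from \eqref{hull}.

Suppose that equality holds in \eqref{main-1}. Since $V(L,L)>0$, equality must hold in \eqref{hull}. So $\Om$ is convex, $g=1$, and we have equality in \eqref{AF}. For smooth reference bodies this happens precisely if $K$ and $L$ are homothetic \cite[Sec.~7.6]{Schneider}. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For generic $\Om$ and smooth $L$, integrate $s\geq h+c$ against $\cL h_L\geq0$. Since $\int c\,\cL h_L=\int h_L\,d(\cL c)\geq0$, we obtain
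\begin{equation}\label{width}
V(\Om,L)\geq V(K,L).
\end{equation}
By approximation this holds in general. Inserting \eqref{width} and $V(K,K)\geq0$ into \eqref{main-1} gives the first claim. For the second, let $L$ and all $C_i$ be the unit ball and use the Minkowski formula
\begin{equation}\label{Mink}
\int_\Si\ip x\nu H_{n-1}=\int_\Si H_{n-2}.\qedhere
\end{equation}
\end{proof}

For the rest of the paper $\cL=\frac1n\Delta+1$, and $\overline\p$ denotes the mean value of $\p$ over $\bbS^n$. For Lipschitz functions we define
\[
Q(\p,\psi)=\tfrac1n\overline{\ip{\n\p}{\n\psi}}-\overline{\p\psi}+\overline\p\,\overline\psi,\qquad Q(\p)=Q(\p,\p).
\]
This form is positive semi-definite by the Poincar\'e inequality. For smooth $\psi$ we have $\overline{\cL\psi}=\overline\psi$ and
\[
\overline{\p\,\cL\psi}=\overline\p\,\overline\psi-Q(\p,\psi).
\]
The next lemma bounds the energy of a subsolution whose even part is bounded below.

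\begin{lemma}\label{energy}
Let $\p\in C^\infty(\bbS^n)$ satisfy $\cL\p\geq0$ and $\p(\theta)+\p(-\theta)\geq-2\ka$, where $\ka\geq0$. Then $\gamma=\overline\p$ is non-negative and
\[
Q(\p)\leq(3+\sqrt3)\,\gamma^2+\tfrac12(5+\sqrt3)\,\ka\gamma.
\]
\end{lemma}

\begin{proof}
Clearly $\gamma=\overline{\cL\p}\geq0$. Subtracting a linear function changes neither the assumptions nor the claim. So we may write $\p=e+o$, where $e\geq-\ka$ is even and $o$ is odd and contains only spherical harmonics of degree at least three. Evaluating $\cL\p\geq0$ at $\pm\theta$ gives $|\cL o|\leq\cL e$.

Put $P^2=Q(e)$, $S^2=Q(o)$ and $\alpha=\overline{|o|}$, with $P,S\geq0$. Then $Q(\p)=P^2+S^2$ and
\[
P^2=\gamma^2-\overline{e\,\cL e}\leq\gamma^2+\ka\gamma.
\]
The eigenvalue of $-\Delta$ in degree three is $3(n+2)$, whence $\alpha^2\leq\overline{o^2}\leq S^2/2$. Furthermore $Q(|o|)=S^2+\alpha^2$. It follows that
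\[
S^2=-\overline{o\,\cL o}\leq\overline{|o|\,\cL e}=\alpha\gamma-Q(|o|,e)\leq S\Big(\frac\gamma{\sqrt2}+\sqrt{\tfrac32}\,P\Big).
\]
Thus $Q(\p)\leq\frac52P^2+\frac12\gamma^2+\sqrt3\,\gamma P$. The claim follows from $2\gamma P\leq\gamma^2+P^2$ and the bound for $P^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
By \eqref{width}, the number $|\bbS^n|^{-1}\int_\Si H_{n-1}$ is at least $\overline h$, which is half the mean width. This proves the assertion following \eqref{thin-0}.

By \eqref{hull} and \eqref{Mink}, inequality \eqref{top} follows from
\begin{equation}\label{thin-1}
|\bbS^n|\int_\Si h(\nu)H_{n-1}\leq\Big(\int_\Si H_{n-1}\Big)^2.
\end{equation}
So does the equality case: equality in \eqref{top} then forces $\Om$ to be convex, and the classical result applies.

Lemma~\ref{even} and \eqref{thin-0} give $c(\theta)+c(-\theta)\geq-\frac12\overline s$. Both $c$ and $\overline s=|\bbS^n|^{-1}\int_\Si H_{n-1}$ depend continuously on the perturbation in Lemma~\ref{generic}. After perturbing and rescaling, it therefore suffices to prove \eqref{thin-1} for generic $\Om$ with
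\[
\overline s=1,\qquad c(\theta)+c(-\theta)\geq-2\ka,\qquad\ka=0.255.
\]
The heat semigroup preserves these two properties. By \eqref{smooth} we have to show that
\[
E=\overline{h_\e\,\cL s_\e}\leq1\qquad\text{for every }\e>0.
\]

Put $\gamma=\overline c$, $y=Q(s_\e)^{1/2}$ and $\xi=Q(c_\e)^{1/2}$. By Proposition~\ref{sub} and Lemma~\ref{energy}, we have $\gamma\geq0$ and
\begin{equation}\label{thin-2}
\xi^2\leq\gamma\Big(\frac{19}4\gamma+\frac78\Big).
\end{equation}
We bound $E$ in two ways. First, $h_\e\leq s_\e-c_\e$ and $\cL s_\e\geq0$ give
\begin{equation}\label{thin-3}
E\leq1-\gamma-y^2+\xi y.
\end{equation}
Second, $h_\e\geq0$ and $\cL h_\e\geq0$ imply $Q(h_\e)\leq\overline h^{\,2}$. Since $0\leq\overline h\leq1-\gamma$, we get
\begin{equation}\label{thin-4}
E=\overline h-Q(h_\e,s_\e)\leq(1-\gamma)(1+y).
\end{equation}

Assume that $E>1$. Then \eqref{thin-3} gives $\xi y>\gamma+y^2$, so that $y<\xi$ and $\xi^2>4\gamma$. By \eqref{thin-2} this forces $\gamma>\frac{25}{38}>\frac58$. On the other hand, \eqref{thin-4} gives $\gamma<(1-\gamma)y\leq(1-\gamma)\xi$. Using \eqref{thin-2} once more, we arrive at
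\[
1<(1-\gamma)\sqrt{\frac{19}4+\frac7{8\gamma}}\leq\frac38\sqrt{\frac{19}4+\frac75}<1.
\]
This contradiction proves \eqref{thin-1}.
\end{proof}

\end{document}
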